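\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\begin{frontmatter}

\title{Exact critical wetting line and order of the wetting transition in asymmetric ternary Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wetting in a dilute ternary Bose-Einstein condensate whose components 1 and 2 are strongly segregated, using the full Gross-Pitaevskii (GP) theory. Numerical work has indicated that the wetting transition is degenerate along the whole phase boundary. We prove that, for given interspecies couplings, it is degenerate at no more than two points. With $\lambda_i=\sqrt2\,\xi_i/(\xi_3\sqrt{K_{i3}-1})$, complete wetting requires $\lambda_1+\lambda_2\ge2$. If $\lambda_1\ne\lambda_2$ and $(K_{13}-K_{23})(\lambda_1-\lambda_2)\le0$, the transition is of first order and has an energy barrier. When this product is positive, a finite segment of the phase boundary lies exactly on $\lambda_1+\lambda_2=2$, the critical line of the double-parabola approximation (DPA), and the transition there is of infinite order. The analysis also explains why the DPA is accurate for symmetric systems.
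\end{abstract}

\end{frontmatter}

\section{Introduction}

At a wetting transition a macroscopic layer of a third phase intrudes at an interface. Its thickness may jump or diverge continuously \cite{Gennes,Bonn}. For Bose-Einstein condensates (BECs) such a transition was first predicted in a binary mixture at a hard wall \cite{IVS}. That transition is degenerate: films of all thicknesses have the same grand potential, so that nucleation and wetting coincide. Softer walls also allow critical wetting \cite{VSI}.

The wall can be replaced by another condensate. Jimbo and Saito \cite{JS} studied a third component acting as a surfactant. Indekeu, Thu and Berx \cite{ITB} obtained wetting phase diagrams of ternary BECs by numerical computation and by extending the double-parabola approximation (DPA) of Ref.~\cite{DPA}. For strong segregation of components 1 and 2, the DPA gives distinct nucleation, first-order and critical lines. Berx, Thu and Indekeu \cite{BTI} then solved the nucleation problem exactly in Gross-Pitaevskii (GP) theory, and their numerical wetting points fell on the nucleation line. Thu \cite{Thu} found the same coincidence in the plane of the healing-length ratios. He concluded that the GP transition is degenerate also in asymmetric systems, and that the DPA fails for them. Why the DPA succeeds in symmetric systems was left as an open question.

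In this work we treat the nonlinear GP problem of Ref.~\cite{Thu} without approximation. We show that the reported degeneracy is not exact. An asymmetric system has both an ordinary first-order transition and a critical one, and the critical one lies exactly on the DPA critical line. The main tool is an equation for the angle at which the wave functions meet the 1--2 contact plane. It controls the limit of thick films, in which energy differences are exponentially small.

Several ingredients come from earlier work. The solvable case below is the Bogomolny reduction \cite{Bog} of a known two-field model with degenerate walls \cite{Bazeia,SV}. Monotonicity and uniqueness of binary GP interfaces were studied in Refs.~\cite{Alama,AS}. Our convexity argument uses the decoupling idea of Ghoussoub and Pass \cite{GP}. Competing decay lengths in wetting were analyzed by Hauge \cite{Hauge}, and infinite-order mean-field wetting was found for classical fluids by Koga, Indekeu and Widom \cite{KIW}.

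Section~\ref{sec:wave} establishes the properties of the GP wave functions. Section~\ref{sec:diagram} derives the phase diagram, first for general and then for symmetric systems. Section~\ref{sec:concl} collects the conclusions.

\section{Wave functions of the ternary BEC in Gross-Pitaevskii theory\label{sec:wave}}

\subsection{Reduction to two half-lines}

We consider planar interfaces at three-phase coexistence, at pressure $P$. Component $j$ has healing length $\xi_j$ and a real wave function $\tilde\psi_j$, normalized to one in its bulk phase. The relative couplings satisfy $1<K_{13},K_{23}<\infty$, and $\beta_i=\sqrt{K_{i3}-1}$. As in Refs.~\cite{BTI,Thu}, strong segregation ($K_{12}=\infty$) means that $\tilde\psi_1=0$ for $z\ge0$ and $\tilde\psi_2=0$ for $z\le0$. The excess grand potential per unit area is
\begin{equation}
2P\int dz\Big[\sum_{j=1}^3\xi_j^2(\partial_z\tilde\psi_j)^2+\frac12\Big(1-\sum_{j=1}^3\tilde\psi_j^2\Big)^2+\sum_{i=1}^2\beta_i^2\tilde\psi_i^2\tilde\psi_3^2\Big].
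\end{equation}
On the side occupied by component $i=1,2$ we put $t=\sqrt2|z|/\xi_3$, $u=\beta_i\tilde\psi_i/\sqrt2$, $v=\tilde\psi_3$ and
\begin{equation}
\lambda_i=\frac{\sqrt2\,\xi_i}{\beta_i\,\xi_3},\qquad k_i=\frac{2}{K_{i3}-1},\qquad \varepsilon_i=1-\lambda_i .
\end{equation}
The index $i$ is dropped while only one side is discussed. In units of $2\sqrt2P\xi_3$, that side contributes
\begin{equation}
\E=\int(\lambda^2u'^2+v'^2+w)\,dt,\qquad w=p^2+q^2,\label{E}
\end{equation}
where $p=(1-v^2-ku^2)/2$ and $q=uv$. The GP equations and their first integral are
\begin{equation}
\lambda^2u''=u(v^2-kp),\qquad v''=v(u^2-p),\qquad \lambda^2u'^2+v'^2=w.\label{GP}
\end{equation}
Taking absolute values and truncating does not raise $\E$, so we work in the rectangle $0\le u\le k^{-1/2}$, $0\le v\le1$. There $w$ vanishes only at $M=(k^{-1/2},0)$, which is bulk $i$, and at $M_3=(0,1)$, which is bulk 3.

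We use the following existence theorem \cite{ZS,MS}. Let $w\ge0$ be smooth, have finitely many zeros and be bounded away from zero at infinity. Then any two points are joined by a curve that minimizes the length $\int2\sqrt{w(\lambda^2du^2+dv^2)}$. Each arc of this curve that avoids the zeros can be parametrized as a solution of (\ref{GP}), on which $\E$ equals the length. The minimal length is therefore also the infimum of $\E$.

Let $F(s)$ be the minimal length from $(0,s)$ to $M$, and let $\Gamma=F(1)$. The function $F$ is continuous in $(s,\lambda,k)$ and locally Lipschitz in $s$ and $\lambda$. The two sides share only the value $s=\tilde\psi_3(0)$. Hence the interfacial tensions are $\gamma_{i3}=\Gamma_i$ and $\gamma_{12(3)}=\min_s(F_1+F_2)$. We define
\begin{equation}
\Delta(s)=F_1(s)+F_2(s)-\Gamma_1-\Gamma_2,\qquad \Delta(1)=0 .
\end{equation}
The 1--2 interface is wet, $\gamma_{12(3)}=\gamma_{13}+\gamma_{23}$, if and only if $\Delta\ge0$ on $[0,1]$. The bare interface has $\tilde\psi_3\equiv0$ and tension $\gamma_{12}=\sum_i2\lambda_i/(3\sqrt{k_i})$.

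A minimizing solution on $t\ge0$ from $(0,s)$ to $M$, with $s<1$, will be called a \emph{film profile}. It has $0<u<k^{-1/2}$ for $t>0$, and $u'(0)>0$.

\subsection{Comparison with the free interface\label{sec:comp}}

For two paths let $\bu\vee\hat\bu=(\max(u,\hat u),\min(v,\hat v))$ and $\bu\wedge\hat\bu=(\min(u,\hat u),\max(v,\hat v))$. The only term of $w$ that couples $u$ and $v$ is $(k+2)u^2v^2/2$. Therefore
\begin{equation}
\E[\bu\vee\hat\bu]+\E[\bu\wedge\hat\bu]\le\E[\bu]+\E[\hat\bu].\label{lattice}
\end{equation}
We also note that two solutions with the same positive $v$ on an interval coincide, because the second equation in (\ref{GP}) then determines $u$.

(i) \emph{The minimizing interface $\bU=(U,V)$ from $M_3$ to $M$ is unique up to translation, with $U$ increasing and $V$ decreasing.} If $\bu$ and $\hat\bu$ are two such minimizers, then $\bu\vee\hat\bu$ is another by (\ref{lattice}), and so it solves (\ref{GP}). If $v<\hat v$ somewhere, it must coincide with $\bu$. Any two minimizers are thus ordered. Comparing $\bU$ with its translates gives monotonicity, which is strict by analyticity. Sliding one minimizer past another gives uniqueness. We call $\bU$ the free interface, and define $f$ and $g$ by $\lambda U'=f(U)$ and $-V'=g(V)$.

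(ii) \emph{A film profile satisfies $\lambda u'\ge f(u)$.} It starts below the curve $\bU$ in the $(u,v)$-plane. It cannot meet that curve, since switching to $\bU$ at the meeting point would give a minimizer, hence a solution, hence $\bU$ itself. Given $t_0>0$, translate $\bU$ so that $U(t_0)=u(t_0)$; then $V(t_0)>v(t_0)$. On $[t_0,\infty)$ the path $\bu\wedge\bU$ is minimizing by (\ref{lattice}), and it shares $V$ with $\bU$ near $t_0$. So it equals $\bU$, which gives $u\ge U$ and $u'(t_0)\ge U'(t_0)$. In particular $u$ is increasing. Since $u'(0)>0=f(0)$,
\begin{equation}
\int_0^\infty u'^2dt>\int_{-\infty}^{\infty}U'^2dt.\label{kin}
\end{equation}

(iii) \emph{Film profiles exist for all $s<1$ if $\lambda<2$. If none exists, then $F(s)=\Gamma+d(s)$, where $d(s)=\int_s^1(1-v^2)dv$.} The bound $F\le\Gamma+d$ always holds, as one can follow the axis $u=0$ to $M_3$. Suppose that a minimizing curve passes through $M_3$, and let $\bu$ be its first arc.

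Along a solution that tends to $M_3$ one has $\lambda^2u''=(1+o(1))u$. Thus $u$ and $u'$ decay at the rate $1/\lambda+o(1)$ unless $u\equiv0$. Moreover, $\omega=1-v$ satisfies $\omega''\le\omega$. So $e^{-t}(\omega'+\omega)$ decreases to zero, and $\omega(t)\ge\omega(0)e^{-t}$. The same estimates hold for $\bU$ as $t\to-\infty$.

For large $\ell$ let $\hat\bu(t)=(\min(t,1)U(t-\ell),V(t-\ell))$ on $t\ge0$. Then $\E[\hat\bu]\le\Gamma+e^{-(2/\lambda+o(1))\ell}$. The path $\bu\vee\hat\bu$ joins $(0,s)$ to $M$, so it costs at least $F(s)=\E[\bu]+\Gamma$. By (\ref{lattice}),
\begin{equation}
\E[\bu\wedge\hat\bu]\le e^{-(2/\lambda+o(1))\ell}.
\end{equation}
The path $\bu\wedge\hat\bu$ ends at $M_3$, so its energy is at least a constant times its squared distance from $M_3$ at $t=\ell/2$. The $v$-component gives a lower bound of order $e^{-\ell}$, which forces $\lambda\ge2$. If $u\not\equiv0$, the $u$-component gives the lower bound $e^{-(1/\lambda+o(1))\ell}$, which is impossible. The first arc therefore lies on the axis.

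(iv) \emph{$F(s)-\Gamma$ is nondecreasing in $\lambda$.} Consider a value of $\lambda$ at which both terms are differentiable. If a film profile exists, the derivative is $2\lambda(\int u'^2-\int U'^2)$, which is positive by (\ref{kin}). Otherwise $F-\Gamma$ takes its largest possible value $d(s)$, and the derivative is zero.

\subsection{The solvable case and convexity of the tension}

For $\lambda=1$ the integrand of (\ref{E}) equals $(u'-p)^2+(v'+q)^2+2G'$, with $G=u(1-v^2)/2-ku^3/6$. The function $G$ vanishes on the axis $u=0$. The equations $u'=p$, $v'=-q$ have the solution $v=s\tau$, $u=u_s(\tau)$, where $\tau'=-u\tau$ and
\begin{equation}
u_s(\tau)^2=\int_\tau^1\Big(\frac\tau r\Big)^k(1-s^2r^2)\frac{dr}{r},\qquad 0<\tau\le1.\label{orbit}
\end{equation}
These orbits join $(0,s)$ to $M$. They are therefore the minimizers, and
\begin{equation}
F(s)=\Gamma=\frac{2}{3\sqrt k}\qquad(\lambda=1,\ 0\le s\le1).\label{flat}
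\end{equation}

Next we show that $\Gamma$ is strictly convex in $\lambda$. Take $f$ and $g$ from the free interface at any value $\lambda_0$, and set $\Phi=w-f(u)^2-g(v)^2$. By (\ref{GP}), $\Phi$ vanishes on that interface and $\partial_u\Phi=(k+2)u(v^2-V_u^2)$, where $V_u$ is the value of $V$ at $U=u$. Since $V_u$ decreases with $u$, we have $\Phi\ge0$, with equality in the open rectangle only on the interface. For any $\lambda$ it follows that $\lambda^2u'^2+v'^2+w\ge2\lambda fu'-2gv'$, and hence
\begin{equation}
\Gamma(\lambda)\ge2\lambda\int f\,du+2\int g\,dv.\label{support}
\end{equation}
Equality requires the same curve, traversed with $\lambda u'=f$ and $v'=-g$. This happens only for $\lambda=\lambda_0$, which proves strict convexity. Using $\bU$ as a trial function gives a smooth upper bound touching at $\lambda_0$, so $\Gamma$ is also differentiable. For $\lambda_0=1$ we obtain
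\begin{equation}
\Gamma(\lambda)>\frac{2\lambda}{3\sqrt k}+(1-\lambda)Y(k)\quad(\lambda\ne1),\qquad Y(k)=2\int_0^1\tau\,u_1(\tau)\,d\tau.\label{tangent}
\end{equation}
By (\ref{orbit}), $Y$ is strictly decreasing in $k$.

\subsection{The angle equation}

For a film profile with $0<s<1$ put $a=\lambda u'$, $b=-v'$, $A_\pm=a\pm q$ and $B_\pm=p\pm b$. Equations (\ref{GP}) give $A_+A_-=B_+B_-$ and
\begin{equation}
A_+'=\frac v\lambda A_+-u\Big(\frac k\lambda p+b\Big),\qquad B_+'=vB_+-u\Big(\frac k\lambda a+q\Big).\label{AB}
\end{equation}
By (ii), $A_+>0$ and $|A_-|\le A_+$. The function $B_+\exp(-\int_0^tv)$ decreases strictly to zero, so $B_+>0$ as well. We may thus define $\eta$ by $B_+=e^\eta A_+$, and then $B_-=e^{-\eta}A_-$. Geometrically, $\tanh\eta$ is the sine of the angle from $(p,q)$ to $(a,b)$. These relations imply $p/A_+-a/B_+=b/A_+-q/B_+=\sinh\eta$, so that
\begin{equation}
\eta'=-\frac{\varepsilon}{\lambda}v+\Big(1+\frac k\lambda\Big)u\sinh\eta.\label{eta}
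\end{equation}
A large value of $|\eta|$ at $t\ge1$ would lead to blow-up at finite $t$, so $\eta$ is bounded. Integrating (\ref{eta}) from infinity gives $\eta=\varepsilon y$, with
\begin{equation}
y(t)=\frac1\lambda\int_t^\infty v(t')\exp\Big[-\Big(1+\frac k\lambda\Big)\int_t^{t'}u\,\frac{\sinh\eta}{\eta}\Big]dt'.\label{y}
\end{equation}
This formula also defines $y$ for $\varepsilon=0$, where $\eta\equiv0$. It shows that
\begin{equation}
0<y\le\frac1{(\lambda+k)u},\qquad y'\ge-\frac1\lambda.\label{ybounds}
\end{equation}

At the contact plane $q=0$. We write $\sigma=a(0)$ and $p(0)=(1-s^2)/2=e^{-\Lambda}$. Then $p(0)=\sigma\cosh\eta(0)$ and $b(0)=p(0)\tanh\eta(0)$. Varying $s$ gives, wherever $F$ is differentiable,
\begin{equation}
F'(s)=2b(0)=(1-s^2)\tanh\eta(0).\label{Fprime}
\end{equation}
The same variation shows that $\eta_1(0)+\eta_2(0)=0$ at an interior minimum of $\Delta$. For $\lambda=1$, Eqs.~(\ref{orbit}) and (\ref{y}) give $y(0)=y_0(s,k)$, where
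\begin{equation}
\frac{y_0(s,k)}{s}=\int_0^1\tau^{1+k/2}\Big[\int_\tau^1r^{-k-1}(1-s^2r^2)\,dr\Big]^{-1/2}d\tau.\label{y0}
\end{equation}
The integrand is strictly decreasing in $k$.

\subsection{Three limits of the angle equation\label{sec:limits}}

(a) \emph{Thick films.} We show that there is a continuous function $c(\lambda,k)$ on $0<\lambda<2$, $k>0$, such that
\begin{equation}
y(0)+\ln\sigma\to c(\lambda,k)\label{thick}
\end{equation}
along every sequence of film profiles with $(s_n,\lambda_n,k_n)\to(1,\lambda,k)$.

Since $|\varepsilon|<1$, we can fix a small $\theta>0$ and a number $\mu$ with $|\varepsilon|<\lambda\mu<[(1-\theta)^2-k\theta]^{1/2}$. Shift $t$ so that $v$ first equals $1-\theta$ at $t=0$, with the contact plane at $t=-\ell_n$. The data at the plane tend to the equilibrium $M_3$, so $\ell_n\to\infty$. On $[-\ell_n,0]$ we have $p\le\theta$ and therefore $u''\ge\mu^2u$. This gives $u'\ge\mu u$ and $u\le Ce^{\mu t}$. Here and below $C$ denotes constants independent of $n$.

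A subsequence converges locally to a solution of energy at most $\Gamma$ that starts at $M_3$ and has nondecreasing $u$. If $u$ vanished identically, $v$ would follow a tanh profile and become negative. The limit therefore ends at $M$, and it is the free interface. By (\ref{ybounds}), the functions $y$ are uniformly bounded on $t\ge0$, and $y\le C+|t|/\lambda_n$ on $[-\ell_n,0]$. They converge locally to the function (\ref{y}) of the free interface, which is the only solution of its differential equation that is bounded on $t\ge0$.

Now consider $m=y+\ln A_+$. The terms $v/\lambda$ in (\ref{AB}) and (\ref{eta}) cancel, leaving
\begin{equation}
m'=u\Big[\Big(1+\frac k\lambda\Big)\frac{\sinh\varepsilon y}{\varepsilon}-\frac{kp/\lambda+b}{A_+}\Big],
\end{equation}
where $\sinh(\varepsilon y)/\varepsilon$ means $y$ if $\varepsilon=0$. Since $|p|,|b|\le A_+\cosh\eta$, we have on $[-\ell_n,0]$
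\begin{equation}
|m'|\le Cu(1+y)e^{|\varepsilon_n|y}\le C(1+|t|)\,e^{(\mu-|\varepsilon_n|/\lambda_n)t}.\label{dom}
\end{equation}
The right side is integrable, uniformly for large $n$. By dominated convergence, $m(-\ell_n)$ tends to the value $m(-\infty)$ of the free interface. This is (\ref{thick}), with $c=m(-\infty)$. Continuity of $c$ follows by a diagonal argument, because the parameters were allowed to vary along the sequence.

The same bound gives $y(-\ell_n)=\lambda_n^{-1}\int_{-\ell_n}^0v\,dt+O(1)$, and $\theta$ can be taken arbitrarily small. The distance $\ell$ from the plane to the crossing point $\tilde\psi_i=\tilde\psi_3$ differs from $\ell_n$ by $O(1)$. Therefore
\begin{equation}
\ell\simeq\lambda\ln(1/\sigma).\label{ell}
\end{equation}

We return to the original origin of $t$. In terms of $\Lambda$, Eq.~(\ref{thick}) reads
\begin{equation}
y(0)-\ln\cosh[\varepsilon y(0)]=\Lambda+c+o(1).\label{implicit}
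\end{equation}
If the limit of $\varepsilon$ is not zero, this gives
\begin{equation}
\eta(0)=\frac{\varepsilon}{1-|\varepsilon|}\,[\Lambda+c-\ln2+o(1)].\label{etathick}
\end{equation}
Finally, $c(1,k)$ is strictly decreasing in $k$. Indeed, $c(1,k)-c(1,k')$ is the limit of $y_0(s,k)-y_0(s,k')$ as $s\to1$, which is positive for $k<k'$ by (\ref{y0}) and Fatou's lemma.

(b) \emph{The limit $\lambda\to1$.} At fixed $k$ we show that
\begin{equation}
y(0)/y_0(s,k)\to1\quad\text{uniformly in }0<s<1.\label{near}
\end{equation}
For sequences with $s_n\to1$ this follows from (\ref{implicit}). Let $s_n\to s<1$. A local limit of the profiles cannot have $u\equiv0$, for then $F(s)\ge\Gamma+d(s)$ at $\lambda=1$, contrary to (\ref{flat}). So the profiles converge to the orbit (\ref{orbit}), and $u\ge\min(t,1)/C$.

With $\bar v=\sup v$, Eq.~(\ref{y}) gives $y\le C\bar v$. Also $2(b-q)=(e^\eta-1)A_++(1-e^{-\eta})A_-$, so $v'=-uv+O(\varepsilon\bar v)$. Integration yields $v=s_n\exp(-\int_0^tu)+O(\varepsilon\bar v)$ uniformly in $t$, and in particular $\bar v=O(s_n)$. Dividing (\ref{y}) by $s_n$ and using dominated convergence proves (\ref{near}), including the case $s=0$.

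(c) \emph{Weak segregation from component 3.} For fixed $\lambda<1$ and $k\ge12$ we show that
\begin{equation}
y(0)\le C+\lambda^{-1}\max(0,\Lambda-\ln k),\label{weak}
\end{equation}
with $C$ depending only on $\lambda$. Here $\eta>0$, so $|B_-|\le A_+\le B_+$. Consequently $p,b\ge0$, and $v$ decreases. Let $t_1$ be the first point with $k(1-v^2)\ge5$, let $t_2$ be the first point with $ku=\lambda/4$, and put $t_*=\min(t_1,t_2)$. Between $t_1$ and $t_2$, if $t_1<t_2$, we have $kp>2$ and so $\lambda^2u''<-u$. Since $u>0$, Sturm's comparison theorem gives $t_2\le t_*+\pi$.

Suppose $t_*>0$. On $[0,t_*]$ we have $v\ge3/4$, $(1+k/\lambda)u\le1/2$ and $B_+\le2p+q\le6/k$. From (\ref{AB}) and $a,q\le B_+$,
\begin{equation}
B_+'/B_+\ge v-(1+k/\lambda)u\ge1/4.\label{growth}
\end{equation}
Hence $B_+\le(6/k)e^{(t-t_*)/4}$. Because $u\le B_+/v$ and $1-v\le2p+ku^2$, the integrals of $(1+k/\lambda)u$ and of $1-v$ over $[0,t_*]$ are at most $C$. The first inequality in (\ref{growth}) then gives $e^{-\Lambda+t_*-C}\le6/k$, that is, $t_*\le\Lambda-\ln k+C$. Finally $y(0)\le4/\lambda+t_2/\lambda$ by (\ref{ybounds}), and (\ref{weak}) follows.

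\section{Wetting phase diagram and order of the transition\label{sec:diagram}}

Following Ref.~\cite{Thu}, we fix $K_{13}$ and $K_{23}$ and vary the healing-length ratios. The phase diagram is then the $(\lambda_1,\lambda_2)$-plane, and decreasing $\xi_3$ moves the system outward along a ray. In these variables the DPA nucleation, first-order and critical lines of Refs.~\cite{ITB,Thu} are, respectively,
\begin{equation}
\sum_i\beta_i\varepsilon_i=0,\qquad\sum_i\frac{\beta_i\,\varepsilon_i}{\sqrt2+\beta_i}=0,\qquad\lambda_1+\lambda_2=2.\label{DPAlines}
\end{equation}
All three pass through the point $D=(1,1)$. From now on $\eta_i$ and $y_i$ denote values at the contact plane, and $c_i=c(\lambda_i,k_i)$.

\subsection{Location of the phase boundary}

The wet region is closed, because $\Delta$ is continuous. By (iv), a wet system stays wet when $\lambda_1$ or $\lambda_2$ increases. By (\ref{flat}), $\Delta\equiv0$ at $D$, so the quadrant $\lambda_1,\lambda_2\ge1$ is wet.

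Let $\lambda_1,\lambda_2<2$ and $\lambda_1+\lambda_2\ne2$. The function $\varepsilon/(1-|\varepsilon|)$ is odd and increasing. Equations (\ref{Fprime}) and (\ref{etathick}) thus show that $\Delta'$ has the sign of $2-\lambda_1-\lambda_2$ for $s$ near 1. If $\lambda_1+\lambda_2<2$, then $\Delta<0$ there, and the system is not wet.

A second condition comes from the bare interface. Wetting requires $\Psi\equiv\gamma_{13}+\gamma_{23}-\gamma_{12}\le0$, while (\ref{tangent}) gives $\Psi>\sum_iY(k_i)\varepsilon_i$ away from $D$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Every ray contains exactly one wetting transition. Every wet point other than $D$ satisfies}
\begin{equation}
\lambda_1+\lambda_2\ge2,\qquad Y(k_1)(\lambda_1-1)+Y(k_2)(\lambda_2-1)>0.\label{necessary}
\end{equation}

\subsection{First-order wetting and degenerate points}

Consider a transition point with $\lambda_1+\lambda_2>2$. Choose $\lambda_i'<\min(\lambda_i,2)$ with $\lambda_1'+\lambda_2'>2$. At $(\lambda_1',\lambda_2')$ we have $\Delta'<0$ near $s=1$, so $\Delta>0$ on some interval $[s_0,1)$. By (iv) this remains true in a neighborhood of the transition point. The equilibrium value of $s$ in nearby nonwet systems therefore stays below $s_0$. In the limit we obtain $s_*<1$ with $\Delta(s_*)=0$.

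Both sides have film profiles at $s_*$. If side 1 had none, (iii) would give $d(s_*)+F_2(s_*)=\Gamma_2$. A minimizing curve from $M_3$ to $M$ on side 2 would then begin along the axis, contrary to (i). So a film of finite, possibly zero, thickness coexists with the wet state. The two states are separated by a barrier, since $\Delta>0$ on $[s_0,1)$.

Using these profiles as trial functions, together with (\ref{kin}) and (\ref{support}), shows that $\gamma_{13}+\gamma_{23}-\gamma_{12(3)}$ vanishes linearly along the ray. We call such a transition \emph{ordinary first order}.

Now write the line $\lambda_1+\lambda_2=2$ as $(\lambda_1,\lambda_2)=(1+\alpha,1-\alpha)$. The second condition in (\ref{necessary}) becomes $\alpha[Y(k_1)-Y(k_2)]>0$. Since $Y$ increases with the coupling, it fails when $\alpha(K_{13}-K_{23})\le0$. On the corresponding rays the transition must lie beyond the line.

\medskip\noindent\textbf{Result 2.} \emph{Every transition off the line $\lambda_1+\lambda_2=2$ is ordinary first order. This includes every ray with $\lambda_1\ne\lambda_2$ and $(K_{13}-K_{23})(\lambda_1-\lambda_2)\le0$.}
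\medskip

At a degenerate transition the bare interface and all films have the tension of the wet state, so $\Delta\equiv0$ and $\Psi=0$. By Result 2 such a point lies on the line. There $\Psi$ is strictly convex in $\alpha$ and vanishes at $\alpha=0$, so it has at most one other zero $\alpha_*$.

\medskip\noindent\textbf{Result 3.} \emph{The transition is degenerate at $D$. It is degenerate at no other point if $K_{13}=K_{23}$, and at no more than one other point if $K_{13}\ne K_{23}$.}

\subsection{Critical wetting}

It remains to study the other half of the line. After relabeling we may assume $K_{13}>K_{23}$, that is $k_1<k_2$, and $0<\alpha<1$. On the line, Eq.~(\ref{Fprime}) gives
\begin{equation}
\Delta'(s)=(1-s^2)[\tanh(\alpha y_2)-\tanh(\alpha y_1)].\label{Dprime}
\end{equation}
We establish in two regimes that
\begin{equation}
\Delta>0\ \text{ on }[0,1)\qquad\text{and}\qquad c_1>c_2.\label{crit}
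\end{equation}

First fix the couplings and let $\alpha$ be small. We claim that $y_1>y_2$ for all $s\in(0,1)$. Otherwise there are sequences $\alpha_n\to0$ and $s_n\to s$ with $y_1\le y_2$. If $s<1$, this contradicts (\ref{near}) and the monotonicity of (\ref{y0}) in $k$. If $s=1$, we use (\ref{implicit}), whose left side increases with $y(0)$. It gives $c(1,k_1)\le c(1,k_2)$, which is false. Hence $\Delta$ decreases strictly to $\Delta(1)=0$. Continuity of $c$ gives $c_1>c_2$.

Next fix any $\alpha\in(0,1)$ and $K_{13}$, and let $K_{23}$ be close to 1, so that $k_2$ is large. By (\ref{etathick}), $y_1=(\Lambda+O(1))/\lambda_2$ as $s\to1$. Comparison with (\ref{weak}) yields an $s_0<1$, independent of $k_2$, such that $y_1>y_2$ on $[s_0,1)$ for all large $k_2$. It also yields $c_2\le C-\ln k_2<c_1$. Since $\eta_1<0$, the function $F_1$ is strictly decreasing. For $s\le s_0$ we therefore have
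\begin{equation}
\Delta(s)\ge F_1(s_0)-\Gamma_1-\Gamma_2>0
\end{equation}
when $k_2$ is large, because $\Gamma_2\le2/(3\sqrt{k_2})$. This proves (\ref{crit}) in the second regime.

A point that satisfies (\ref{crit}) is wet, and by Result 1 it is the transition point on its ray. Let it be approached from the nonwet side, with $\delta=2-\lambda_1-\lambda_2\downarrow0$, and put $\kappa=\alpha(c_1-c_2)>0$. Since $\Delta>0$ on $[0,1)$ in the limit, the equilibrium value of $s$ tends to 1. Equation (\ref{etathick}) gives, as $s\to1$ and $\delta\to0$,
\begin{equation}
\eta_1+\eta_2=\frac{\delta\Lambda\,(1+o(1))}{(1-\alpha)^2}-\frac{\kappa}{1-\alpha}+o(1).\label{balance}
\end{equation}
The left side vanishes in equilibrium. Therefore $\Lambda\simeq\Lambda_*\equiv(1-\alpha)\kappa/\delta$ and $\ln(1/\sigma)\simeq\kappa/\delta$. By (\ref{ell}), the layer thickness $L=\xi_3(\ell_1+\ell_2)/\sqrt2$ is asymptotic to $\sqrt2\,\xi_3\kappa/\delta$.

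The tension deficit $-\min\Delta$ is the integral of $\Delta'$ from the equilibrium value of $s$ to 1. Using $ds=e^{-\Lambda}d\Lambda/s$ and $1-\tanh|\eta_1|\le2e^{-2|\eta_1|}$, we find
\begin{equation}
\Delta'\,ds\le C\exp[-2\Lambda/(1-|\varepsilon_1|)]\,d\Lambda.
\end{equation}
For any fixed $\zeta>0$ and $\Lambda\ge(1+\zeta)\Lambda_*$, the sum (\ref{balance}) exceeds a positive constant. The reverse inequality then holds with a smaller positive constant, and integrating it over this range bounds $-\min\Delta$ from below. Letting $\zeta\to0$ gives $\ln(-\min\Delta)\simeq-2\Lambda_*/(1-\alpha)$.

\medskip\noindent\textbf{Result 4.} \emph{Let $K_{13}>K_{23}$. There is $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$, the point $(1+\alpha,1-\alpha)$ is a continuous wetting transition. The same holds for any given $\alpha\in(0,1)$ and $K_{13}$ if $K_{23}$ is close enough to 1. In both cases the exact phase boundary is}
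\begin{equation}
\frac{\xi_1}{\sqrt{K_{13}-1}}+\frac{\xi_2}{\sqrt{K_{23}-1}}=\sqrt2\,\xi_3,
\end{equation}
\emph{and the transition is of infinite order:}
\begin{equation}
L\simeq\frac{\sqrt2\,\xi_3\kappa}{\delta},\qquad\gamma_{13}+\gamma_{23}-\gamma_{12(3)}=\exp\Big[-\frac{2\kappa+o(1)}{\delta}\Big].\label{infinite}
\end{equation}

The bound $\lambda_1+\lambda_2\ge2$ is thus attained at every point of the line for suitable couplings. For given couplings, however, the critical segment cannot extend beyond $\alpha_*$, where $\Psi$ turns positive. Since $\Psi>0$ for all $\alpha\ne0$ at equal couplings, continuity shows that $\alpha_*\to0$ as $K_{23}\to K_{13}$.

These results apply directly to Fig.~2 of Ref.~\cite{Thu}, where $K_{13}=3$ and $K_{23}=6$. The point $D$ lies at $\xi_3/\xi_1=1$, $\xi_3/\xi_2=\sqrt{2/5}$. The whole branch with $\lambda_1>\lambda_2$ is ordinary first order. The other branch leaves $D$ as a line of infinite-order transitions, which coincides with the DPA critical line.

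\subsection{Nucleation line, symmetric systems and the DPA}

The bare interface becomes unstable to component 3 when $Q_1+Q_2<0$. Here $Q$ is the minimum of $\int_0^\infty[v'^2+(u^2-p)v^2]dt$ with $v(0)=1$, where $u$ and $p$ belong to the bare profile. At $\lambda=1$ the minimizer is the positive function $\tau$, and $Q=0$. The bare profile depends on $\lambda$ only through $t/\lambda$. Rescaling $t$ and applying first-order perturbation theory gives $dQ/d\lambda=-2\int\tau'^2dt$ at $\lambda=1$. Hence
\begin{equation}
Q=N(k)\,\varepsilon+O(\varepsilon^2),\qquad N(k)=2\int_0^1\tau\,u_0(\tau)\,d\tau .
\end{equation}
The nucleation line and the line $\gamma_{12}=\gamma_{13}+\gamma_{23}$ therefore have the tangents
\begin{equation}
\sum_iN(k_i)\,\varepsilon_i=0,\qquad\sum_iY(k_i)\,\varepsilon_i=0\label{tangents}
\end{equation}
at $D$. Both $N$ and $Y$ decrease strictly with $k$. On the critical segment near $D$ we thus have $Q_1+Q_2<0$ and $\Psi<0$. A film nucleates strictly before wetting occurs, and neither of these two lines is the wetting boundary.

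For $K_{13}=3$ and $K_{23}=3/2$ the integrals are elementary: $N(1)=8/15$, $N(4)=\pi/8$, $Y(1)=1/3$ and $Y(4)=1/4$. The slopes $(\lambda_1-1)/(1-\lambda_2)$ at $D$ are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & nucleation & $\gamma_{12}=\gamma_{13}+\gamma_{23}$ & critical wetting\\
\hline
GP theory & $15\pi/64\approx0.736$ & $3/4$ & $1$\\
DPA & $1/2$ & $2/3$ & $1$\\
\hline
\end{tabular}
\end{center}
In this example (\ref{y0}) also gives $c(1,1)=\ln2-3/2$ and $c(1,4)=-3/2$, so $\kappa\simeq\alpha\ln2$ for small $\alpha$. The three GP lines are distinct, but the first two slopes differ by less than $2\%$, and the tension deficit near the third line is exponentially small. This plausibly accounts for the coincidence seen in the numerical work.

We turn to the partially symmetric system, $K_{13}=K_{23}$. All three lines (\ref{DPAlines}) now reduce to $\lambda_1+\lambda_2=2$. By Result 2, the GP transition lies strictly beyond this line and has a barrier, except at $D$. On the other hand, (\ref{near}) gives $\eta_i=\varepsilon_iy_0(s,k)(1+o(1))$ near $D$, uniformly in $s$ and with the same $y_0$ on both sides. For any $\zeta>0$, points close enough to $D$ with $\lambda_1-1>(1+\zeta)(1-\lambda_2)>0$ therefore have $\Delta'<0$ and are wet. The same holds with the labels exchanged. So the exact boundary is tangent to the DPA line at $D$. The DPA weights in (\ref{DPAlines}) differ from the exact weights in (\ref{tangents}), but for equal couplings the weights cancel.

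In the completely symmetric system $\lambda_1=\lambda_2$, and the ray crosses the boundary at $D$ itself. The transition is degenerate and occurs at $\sqrt{K_{i3}-1}=\sqrt2\,\xi_i/\xi_3$, in agreement with the conjecture of Ref.~\cite{BTI}. The exactness of the DPA here comes from the condition $\lambda_1=\lambda_2=1$ and does not require mirror symmetry. It holds equally for $K_{13}\ne K_{23}$, whenever $\xi_1/\beta_1=\xi_2/\beta_2$.

\section{Conclusions\label{sec:concl}}

We have analyzed wetting in a ternary BEC within mean-field GP theory, at three-phase coexistence and for $K_{12}=\infty$. The results are the following.

\begin{itemize}
\item On decreasing $\xi_3$ at fixed relative couplings there is a single wetting transition, which obeys the exact bounds (\ref{necessary}).

\item The degenerate phase boundary inferred numerically for asymmetric systems does not exist. Degeneracy occurs at $D$ and at no more than one other point.

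\item For $\lambda_1\ne\lambda_2$ and $(K_{13}-K_{23})(\lambda_1-\lambda_2)\le0$, the transition is of first order and has a barrier. This includes every partially symmetric system with $\xi_1\ne\xi_2$.

\item For $K_{13}\ne K_{23}$, a segment of the DPA critical line is the exact GP phase boundary. The transition on it is of infinite order, with the singularities (\ref{infinite}).

\item The question raised in Ref.~\cite{Thu} is answered by the structure near $D$. The DPA is exact at that point, gives the correct tangent for equal couplings, and predicts the correct order on either side for unequal couplings. Its errors there concern the slopes of the nucleation and first-order lines.
\end{itemize}

Three matters remain open. We have no closed expression for the first-order boundary, and we have not located the far end of the critical segment. We also have not excluded a second degenerate point at $\alpha_*$.

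\end{document}
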